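\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$E_0$-semigroups by unitary extension]{Existence of $E_0$-semigroups by unitary extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Arveson asserts that every product system $E$ has an essential
representation, and therefore arises from an $E_0$-semigroup. We derive it
from the fact that left and right multiplications commute. Right
multiplication by a unit vector is an isometry of $L^2(E)$. When this isometry
is extended to a unitary, the regular representation extends with it and
becomes essential.
\end{abstract}
\maketitle

\section{Statement of the result}

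The theorem was first proved by Arveson \cite{Arv90}, and again by Liebscher
\cite{Lie}, in both cases by long arguments. Short proofs were found by Skeide
\cite{Ske1} and Arveson \cite{Arv06}, merged by Skeide \cite{Ske2}, and
carried over to other semigroups in \cite{MS,Sun}. Each of the short proofs
builds its Hilbert space from one period of the time parameter, and must then
control what happens when that period is translated. The proof below uses the
whole half-line and involves no periodicity.

We use the conventions of \cite{Arv03}. A product system $E=\{E(t):t>0\}$ is a
Borel family of nonzero separable Hilbert spaces with an associative Borel
multiplication that identifies $E(s)\otimes E(t)$ unitarily with $E(s+t)$. It
has Borel sections $b_1,b_2,\dots$ forming an orthonormal basis in every
fiber. A \emph{representation} of $E$ on a separable Hilbert space $H$ is a
weakly Borel multiplicative map $\phi:E\to\mathcal B(H)$ such that
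$\phi(w)^*\phi(v)=\langle v,w\rangle\mathbf 1$ for $v,w$ in the same fiber. It
is \emph{essential} if $[\phi(E(t))H]=H$ for all $t>0$, where brackets denote
closed linear span.

Let $K=L^2(E)$ be the Hilbert space of square integrable Borel sections, and
fix a unit vector $e\in E(1)$. For $v\in E(t)$ and $f\in K$, put
\begin{equation}\label{eq:lr}
(\ell(v)f)(\lambda)=v\cdot f(\lambda-t),\qquad
(Rf)(\lambda)=f(\lambda-1)\cdot e,
\end{equation}
with value $0$ when the argument of $f$ is not positive. Then $R$ is an
isometry and $\ell$ is a representation, the \emph{regular representation}.
The algebraic relations for $\ell$ hold fiber by fiber, and
$\langle\ell(v)f,g\rangle
=\int_0^\infty\langle v\cdot f(\lambda),g(\lambda+t)\rangle\,d\lambda$
is a Borel function of $v\in E$ by Fubini's theorem. Associativity gives
\begin{equation}\label{eq:comm}
\ell(v)R=R\,\ell(v),\qquad v\in E.
\end{equation}

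Let $U$ be a unitary extension of $R$ to a larger separable Hilbert space. For
instance, identify $K$ with $K\oplus0\subseteq K\oplus K$ and take
$$
U=\begin{pmatrix}R&\mathbf 1-RR^*\\0&R^*\end{pmatrix}.
$$
Since $U^{-n}f=U^{-n-1}Rf$ for $f\in K$, the subspaces $U^{-n}K$ increase with
$n$. Let $H$ be the closure of their union. It is separable and contains $K$,
so it is infinite dimensional. We set
\begin{equation}\label{eq:phi}
\phi(v)\,U^{-n}f=U^{-n}\ell(v)f,\qquad v\in E,\quad f\in K,\quad n\geq0.
\end{equation}

\begin{thm}\label{thm:main}
For every product system $E$, formula \eqref{eq:phi} defines an essential
representation of $E$ on $H$.
\end{thm}

The passage to $E_0$-semigroups is the usual one. For any representation
$\phi$, the maps $\alpha_0=\mathrm{id}$ and
$$
\alpha_t(X)=\sum_j\phi(b_j(t))X\phi(b_j(t))^*,\qquad X\in\mathcal B(H),\quad t>0,
$$
form a continuous semigroup of normal $*$-endomorphisms whose product system
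is isomorphic to $E$; see \cite[Proposition 2.4.9]{Arv03} or
\cite[Proposition 2.7]{Arv89}. The operator $\alpha_t(\mathbf 1)$ is the
projection onto $[\phi(E(t))H]$. Hence Theorem \ref{thm:main} shows that
\emph{every product system is isomorphic to the product system of an
$E_0$-semigroup.}

In \cite{Arv06} the theorem is stated for a different representation, built
from stable sections. That form is recovered in Proposition \ref{prop:stable},
which is not needed for Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}

We need one standard fact about the regular representation.

\begin{lem}\label{lem:range}
Every section in $K$ that vanishes on $(0,t]$ belongs to $[\ell(E(t))K]$.
\end{lem}

\begin{proof}
It suffices to show that a section $g$ orthogonal to $\ell(E(t))K$ vanishes
almost everywhere on $(t,\infty)$. For every scalar function
$c\in L^2(0,\infty)$ and all $i,j$,
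$$
0=\langle\ell(b_i(t))(c\,b_j),g\rangle
=\int_0^\infty c(\lambda)\,\langle b_i(t)\cdot b_j(\lambda),g(t+\lambda)\rangle\,d\lambda .
$$
So for almost every $\lambda>0$, the vector $g(t+\lambda)$ is orthogonal to
all the products $b_i(t)\cdot b_j(\lambda)$. These form an orthonormal basis
of $E(t+\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On each subspace $U^{-n}K$, formula \eqref{eq:phi} defines a unitarily
equivalent copy of $\ell$. Consecutive copies agree, because
$U^{-n}f=U^{-n-1}Rf$ and, by \eqref{eq:comm},
$$
U^{-n-1}\ell(v)Rf=U^{-n-1}R\,\ell(v)f=U^{-n}\ell(v)f.
$$
Thus $\phi(v)$ is well defined on the union of these subspaces, has norm
$\|v\|$ there, and extends to $H$. Multiplicativity, the identity
$\langle\phi(v)\xi,\phi(w)\eta\rangle=\langle v,w\rangle\langle\xi,\eta\rangle$
and the measurability of $v\mapsto\langle\phi(v)\xi,\eta\rangle$ hold for
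vectors in any one $U^{-n}K$, and pass to limits of sequences of such vectors.
So $\phi$ is a representation.

Given $t>0$, choose an integer $m\geq t$. Sections in $R^mK$ vanish on
$(0,t]$, so Lemma \ref{lem:range} and \eqref{eq:phi} give, for every $n\geq0$,
$$
U^{-n}K=U^{-n-m}R^mK\subseteq U^{-n-m}[\ell(E(t))K]\subseteq[\phi(E(t))H].
$$
The union of the subspaces on the left is dense in $H$. Hence $\phi$ is
essential.
\end{proof}

\begin{rem}[Stable sections]
We recall the representation of \cite{Arv06}. A Borel section $g$, square
integrable on bounded intervals, is \emph{stable} if
$g(\lambda+1)=g(\lambda)\cdot e$ for almost all large $\lambda$. If $g,h$ are
stable, then $\langle g(\lambda),h(\lambda)\rangle$ is eventually periodic
with period $1$. Therefore
$$
\langle g,h\rangle_e=\int_T^{T+1}\langle g(\lambda),h(\lambda)\rangle\,d\lambda
$$
has the same value for all large real $T$. Let $H_e$ be the Hilbert space
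obtained from this semidefinite inner product by dividing out null vectors and
completing.

The formula \eqref{eq:lr} for $\ell(v)$ preserves stability, and translating
$T$ shows that
$\langle\ell(v)g,\ell(w)h\rangle_e=\langle v,w\rangle\langle g,h\rangle_e$
for $v,w\in E(t)$. So $\ell$ induces a representation $\phi_e$ on $H_e$. Its
matrix coefficients are Borel by Fubini's theorem, since a single $T$ serves
for all $v\in E(t)$ with $t$ in a bounded set.
\end{rem}

\begin{prop}[{\cite[Theorem 1.2]{Arv06}}]\label{prop:stable}
The space $H_e$ is nonzero and separable, and $\phi_e$ is essential.
\end{prop}

\begin{proof}
For $T>0$, let $K_T\subseteq K$ consist of the sections that vanish off
$(T,T+1]$. For $f\in K_T$, the pointwise sum $\tilde f=\sum_{k\geq0}R^kf$ is
stable, and $f\mapsto\tilde f$ is an isometry of $K_T$ into $H_e$. For all
large $T$, a given stable section $g$ agrees eventually with $\tilde f$, where
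$f$ is its restriction to $(T,T+1]$. Taking $T$ to be an integer proves the
first assertion.

Given $t>0$ and a stable $g$, write $g=\tilde f$ in $H_e$ with $f\in K_{T+t}$
and $T>0$. By Lemma \ref{lem:range}, $f$ is a limit of finite sums
$\sum_i\ell(v_i)f_i$ with $v_i\in E(t)$. We may take $f_i\in K_T$, because
restricting each $f_i$ to $(T,T+1]$ restricts the sum to $(T+t,T+t+1]$ and
does not increase its distance from $f$. Applying the isometry
$K_{T+t}\to H_e$ and using \eqref{eq:comm}, we see that $g$ is a limit of the
sums $\sum_i\phi_e(v_i)\tilde f_i$.
\end{proof}

\begin{rem}[Relation to earlier work]
The operators \eqref{eq:lr} and Lemma \ref{lem:range} belong to Arveson's
basic theory \cite{Arv03}. The matrix $U$ is Halmos's \cite{Hal}, and
\eqref{eq:phi} is the classical way of extending operators that commute with
an isometry to its minimal unitary extension \cite[Chapter I]{SNF}. The use of
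a unit vector $e\in E(1)$ comes from \cite{Ske1,Arv06}, and the map
$f\mapsto\tilde f$ from \cite{Arv06,Ske2}.

The closest earlier argument is \cite{Ske2}, which takes the inductive limit
of the slices $K_1\to K_2\to\cdots$ along $R$ and identifies it with $H_e$.
The slices are not invariant under $\ell$. For that reason sections are cut at
the integers, and multiplicativity and essentiality are read off from two
different models, which then have to be compared. Our space $H$ is the
inductive limit of $K\to K\to\cdots$ along the same map, and every term
already carries a representation. In other words, the earlier constructions
make $R$ the identity, while it is enough to make $R$ invertible. We have not
seen this observation in the literature.
\end{rem}

\begin{rem}[Cones]
Let $E$ be a product system over a nonempty open convex cone
$\Omega\subseteq\mathbb R^d$. Take a unit vector $e\in E(a)$ with
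$a\in\Omega$, and replace $(0,\infty)$ by $\Omega$ and $(t,\infty)$ by
$t+\Omega$. Since $ma-t\in\Omega$ for large $m$, the proofs of Lemma
\ref{lem:range} and Theorem \ref{thm:main} apply unchanged. This gives the
existence of essential representations proved by Murugan and Sundar \cite{MS}.
\end{rem}

\end{document}
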